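\documentclass[10pt]{article}

\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{corollary*}{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\D}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\growth}{growth}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{\bf Finite growth representations of $gc_1$ and its subalgebras:
a proof by counting weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Boyallian--Kac--Liberati classification of
irreducible finite growth modules over $gc_1$, $gc_{1,x}$, $oc_1$ and $spc_1$.
One trace identity and one count of weights handle all four algebras.
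\end{abstract}

\section{Introduction}

This paper gives a new proof of the classification, obtained by Boyallian, Kac
and Liberati in \cite{BKL}, of irreducible finite growth modules over the Lie
conformal algebra $gc_1$ and its infinite rank subalgebras with a Virasoro
element. The underlying space of $gc_1$ is $\CC[\p,x]$, and its bracket is
\[
[a_\lambda b]=a(-\lambda,\lambda+\p+x)\,b(\lambda+\p,x)
-b(\lambda+\p,x-\lambda)\,a(-\lambda,x).
\]
By \cite{BKL2} and \cite{DeK}, the subalgebras in question are $gc_1$ itself and
\begin{align*}
gc_{1,x}&=x\,\CC[\p,x],\\
oc_1&=\{a \mid a(\p,-\p-x)=-a(\p,x)\},\\
spc_1&=\{xa \mid a(\p,-\p-x)=a(\p,x)\}.
\end{align*}
The classification says that, up to a shift of $\p$, each irreducible module of
finite growth is a product $S^\lambda(V)\otimes S^\kappa(V')$ of Schur modules,
where $V=\CC[\p]$ is the standard module and $V'$ is its contragredient. For
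$oc_1$ and $spc_1$ the second factor is absent.

The proof in \cite{BKL} passes from the annihilation algebras to central
extensions of Lie algebras of differential operators on the circle. It then
applies, case by case, the classifications of quasifinite highest weight modules
from \cite{KR}, \cite{AFMO}, \cite{KL}, \cite{KWY} and \cite{BL}. These lead to
holomorphic completions and to the algebras $\widehat{g\ell}_\infty$,
$b_\infty$, $c_\infty$, $d_\infty$ over truncated polynomial rings, whose growth
is studied by means of $q$-character formulas. The result was later extended to
subalgebras of $gc_N$ in \cite{BM}.

None of these tools is needed here. We stay inside the annihilation algebra and
look only at the weights of its degree zero part. The vanishing of the trace of
a commutator shows that, as long as a weight has a non-zero coordinate, one unit
of this coordinate can be moved to any sufficiently distant place. If this can
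be done $n$ times, the growth is at least $n$. So in a module of finite growth
the process stops, which makes every weight a finite sum of weights of $V$ and
$V'$. The same trace identity shows that the highest weight is dominant.

The substantial facts that we quote are the irreducibility of Schur modules and
the standard passage to annihilation algebras. Some ideas are borrowed. The
modules and their tensor realization come from \cite{BKL}, as does the
observation that the growth of a Schur module is its number of boxes. Viewing
annihilators in a graded component as polynomial ideals, and encoding weights by
quasipolynomials, are devices of Kac and Radul \cite{KR}. Taking traces along a
string of weights is classical in the theory of semisimple Lie algebras.

Section~\ref{sec:2} describes the four annihilation algebras and determines the
weights of their finite growth modules. In Section~\ref{sec:3} we construct the
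modules and deduce the classification.

\section{Lie algebra $\D^-$ and its classical subalgebras}\label{sec:2}

\subsection{Lie algebras $\D^-$, $\D^-_0$, $\D^-_\sigma$ and
$\D^-_{0,\bar\sigma}$}

Write $T=d/dt$, $D=tT$ and $\ZZ_+=\{0,1,2,\dots\}$. Let $\D^-$ be the Lie
algebra of differential operators with coefficients in $\CC[t]$, graded by
$\deg t=-1$, $\deg T=1$, and let $\D^-_0=\D^-T$. Let $\sigma$ be the
anti-involution with $\sigma(t)=t$, $\sigma(T)=-T$. Each of these two Lie
algebras has a graded involutive automorphism $\theta$:
\[
\theta(A)=-\sigma(A)\ \text{ on }\D^-,\qquad
\theta(AT)=\sigma(A)T\ \text{ on }\D^-_0 .
\]
The fixed subalgebras are denoted by $\D^-_\sigma$ and $\D^-_{0,\bar\sigma}$.
From now on $\fg=\bigoplus_k\fg_k$ is one of the Lie algebras in the table below.
The table also gives the corresponding conformal algebra $R$, a number $\rho$,
the abelian subalgebra $\fg_0$ in terms of $y=D+\rho$, and a map
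$\pi:\CC[y]\to\fg_0$.
\[
\begin{array}{c|c|c|c|c}
R&\fg&\rho&\fg_0&\pi(p)\\ \hline
gc_1&\D^-&1/2&\CC[y]&p(y)\\
gc_{1,x}&\D^-_0&0&y\,\CC[y]&p(y)-p(0)\\
oc_1&\D^-_\sigma&1/2&y\,\CC[y^2]&p(y)-p(-y)\\
spc_1&\D^-_{0,\bar\sigma}&0&y\,\CC[y^2]&p(y)-p(-y)
\end{array}
\]
We call the first two rows \emph{linear} and the last two
\emph{orthosymplectic}. On $\fg_0$ the map $\pi$ is a non-zero scalar.

For $k\ge1$ and $f,g\in\CC[y]$, put $X_k(f)=T^kf(y)$, and put
$Y_k(g)=g(y)t^k$ if $\rho=1/2$ and $Y_k(g)=g(y)t^kD$ if $\rho=0$. In the linear
cases these are all the elements of $\fg_k$ and $\fg_{-k}$. Set
\[
p^{[k]}(y)=p(y-k)-p(y),\qquad w_k(y)=(y-\rho)(y-\rho-1)\cdots(y-k+\rho).
\]
From $Tp(y)=p(y+1)T$, $tp(y)=p(y-1)t$ and $t^kT^k=D(D-1)\cdots(D-k+1)$ we get
\begin{gather}
[p,X_k(f)]=X_k(p^{[k]}f),\qquad [p,Y_k(g)]=-Y_k(p^{[k]}g),\label{eq:ad}\\
[Y_k(g),X_k(f)]=h(y)-h(y+k),\quad\text{where } h=w_kfg.\label{eq:comm}
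\end{gather}
Moreover $\theta(p(y))=-p(-y)$ and, writing $\bar f(y)=f(k-y)$,
\[
\theta X_k(f)=(-1)^{k+1}X_k(\bar f),\quad
\theta Y_k(g)=(-1)^{2\rho}Y_k(\bar g),\quad
\bar w_k=(-1)^{k+1-2\rho}w_k .
\]
Let $P_k=\CC[y]$ in the linear cases and $P_k=\CC[(y-k/2)^2]$ in the
orthosymplectic cases. It follows that $\fg_{\pm k}$ are free $P_k$-modules of
rank one:
\begin{equation}\label{eq:free}
\fg_k=X_k(f_kP_k),\qquad \fg_{-k}=Y_k(g_kP_k),
\end{equation}
where $f_k,g_k\in\{1,\,y-k/2\}$ and $w_kf_kg_k\in P_k$. The polynomials
$p^{[k]}$, $p\in\fg_0$, lie in $P_k$ and generate it as a unital algebra; take
$p=y^2$ in the linear cases and $p=y^3$ in the others. Hence, by \eqref{eq:ad},
every $\ad\fg_0$-stable subspace of $\fg_{\pm k}$ is a $P_k$-submodule.

\subsection{Strings of weights}

In the rest of this section $M$ is a \emph{quasifinite highest weight}
$\fg$-module. This means that $M$ is generated by a vector $v\neq0$ with
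$\fg_kv=0$ for $k<0$ and $pv=\Delta(p)v$ for $p\in\fg_0$, and that the pieces of
the principal gradation $M=\bigoplus_{j\ge0}M_j$, $M_0=\CC v$, are
finite-dimensional. As in \cite{BKL},
\begin{equation}\label{eq:growth}
\growth M=\limsup_{j\to\infty}\frac{\log\dim M_{[j]}}{\log j},
\qquad\text{where } M_{[j]}=M_0\oplus\dots\oplus M_j .
\end{equation}
The twist $M^\theta$ of $M$ by $\theta$ is a module of the same kind, with the
same growth.

A \emph{weight} of $M$ is an element $\mu\in\fg_0^*$ whose generalized
eigenspace $M_\mu$ is non-zero. Since $y$ acts on $M_j$ as $\Delta(y)-j$, the
space $M_\mu$ lies in degree $\deg\mu=\Delta(y)-\mu(y)$. For $a\in\CC$ and
$k\ge1$, define $\ep_a,\beta_{a,k}\in\fg_0^*$ by
\[
\ep_a(p)=p(a),\qquad \beta_{a,k}=\ep_{a-k}-\ep_a .
\]
Adding $\beta_{a,k}$ raises the degree by $k$. A \emph{$\beta$-string} is a
finite sequence of weights $\mu,\mu+\beta,\dots,\mu+N\beta$ such that neither
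$\mu-\beta$ nor $\mu+(N+1)\beta$ is a weight. Its \emph{sum} is
\[
\nu=\sum_{n=0}^N(\dim M_{\mu+n\beta})\,(\mu+n\beta).
\]
Finally, an element $\mu\in\fg_0^*$ is determined by its generating series
\[
\hat\mu(z)=\mu(\pi(e^{zy}))=\sum_{n\ge0}\mu(\pi(y^n))\,z^n/n! .
\]

\begin{lemma}\label{lem:trace}
Let $a\ne k/2$, and let $\nu$ be the sum of a $\beta_{a,k}$-string. There is a
non-zero polynomial $B$, vanishing at $a$ to the same order as $w_k$, such that
\[
B(d/dz)\bigl[(1-e^{kz})\,\hat\nu(z)\bigr]=0 .
\]
\end{lemma}

\begin{proof}
Put $\beta=\beta_{a,k}$, and let $U$ be the sum of the spaces $M_\eta$ over the
string. The annihilator $I_\pm$ of $U$ in $\fg_{\pm k}$ is $\ad\fg_0$-stable, so
it is a $P_k$-submodule. It has finite codimension because $M$ is quasifinite.
Hence some non-zero element of $P_k$ maps $\fg_{\pm k}$ into $I_\pm$ for both
signs. Write this element as $bu^r$, where $u$ generates the ideal
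$\{q\in P_k\mid q(a)=0\}$ and $b(a)\neq0$.

For $p\in\fg_0$ we have $p^{[k]}-\beta(p)\in uP_k$. So by \eqref{eq:ad} the
operator $(\ad p\mp\beta(p))^r$ maps $b\,\fg_{\pm k}$ into $I_\pm$. Consequently
$(b\,\fg_{\pm k})M_\eta\subset M_{\eta\pm\beta}$ for each $\eta$ in the string,
and both $b\,\fg_k$ and $b\,\fg_{-k}$ preserve $U$. Their commutators therefore
have trace zero on $U$. The trace of $p\in\fg_0$ on $U$ is $\nu(p)$, so
\eqref{eq:comm} and \eqref{eq:free} give
\begin{equation}\label{eq:tr}
\nu\bigl(\pi(h(y)-h(y+k))\bigr)=0
\end{equation}
for all $h\in BP_k$, where $B=w_kf_kg_kb^2\in P_k$.

In fact \eqref{eq:tr} holds for all $h\in B\,\CC[y]$. In the orthosymplectic
cases it remains to consider $h\in B\,(y-k/2)P_k$. Then $h(k-y)=-h(y)$, so
$h(y)-h(y+k)=h(y)+h(-y)$ is killed by $\pi$.

Now take $h=B(y)e^{zy}$, coefficient by coefficient in $z$. Since
$h(y)-h(y+k)=B(d/dz)\bigl[(1-e^{kz})e^{zy}\bigr]$, the lemma follows.
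\end{proof}

Let $\mu$ be any weight. There are finitely many weights of degree
$\deg\mu\pm1$, and $\beta_{a,1}(y^3)$ is a non-constant polynomial in $a$. So
for almost all $a$ the weight $\mu$ alone is a $\beta_{a,1}$-string. By
Lemma~\ref{lem:trace}, $(1-e^z)\hat\mu(z)$ satisfies a non-trivial linear
differential equation with constant coefficients. Thus it is, in a unique way, a
finite sum
\begin{equation}\label{eq:quasi}
(1-e^z)\,\hat\mu(z)=\sum_{s\in\CC}p_s(z)e^{sz},\qquad p_s\in\CC[z].
\end{equation}
Such an expansion also exists for $\mu=\ep_b$. Whenever it exists, we define the
\emph{coordinates} of $\mu$ by
\[
c_a(\mu)=p_a+p_{a-1}+p_{a-2}+\dots\in\CC[z]\qquad(a\in\CC).
\]
They are linear in $\mu$, and for fixed $\mu$ they vanish when $\re a\ll0$.
Multiplying \eqref{eq:quasi} by $1+e^z+\dots+e^{(k-1)z}$ gives
\begin{equation}\label{eq:coord}
(1-e^{kz})\,\hat\mu(z)=\sum_a\bigl(c_a(\mu)-c_{a-k}(\mu)\bigr)e^{az}.
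\end{equation}
The series $\hat\ep_b$ is $e^{bz}$, $e^{bz}-1$ or $e^{bz}-e^{-bz}$, so
\begin{equation}\label{eq:eps}
c_a(\ep_b)=
\begin{cases}
\delta_{a,b}&\text{for }\D^-,\\
\delta_{a,b}-\delta_{a,0}&\text{for }\D^-_0,\\
\delta_{a,b}-\delta_{a,-b}&\text{in the orthosymplectic cases.}
\end{cases}
\end{equation}
Let $N_a\subset\CC[z]$ be the space of constants if $a\in\rho+\ZZ_+$, and let
$N_a=0$ otherwise. Note that $c_a(\ep_b)\in N_a$ whenever $b\ne\pm a$.

\begin{lemma}\label{lem:string}
If $a\neq k/2$ and $\nu$ is the sum of a $\beta_{a,k}$-string, then
$c_a(\nu)-c_{a-k}(\nu)\in N_a$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:trace} and \eqref{eq:coord}, the operator $B(a+d/dz)$ kills
the polynomial $c_a(\nu)-c_{a-k}(\nu)$. So this polynomial is zero if
$w_k(a)\ne0$, and constant if $a$ is a simple root of $w_k$. All roots of $w_k$
are simple and lie in $\rho+\ZZ_+$.
\end{proof}

\subsection{Weights of finite growth modules}

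\begin{lemma}\label{lem:count}
Let $\mu$ be a weight of $M$, let $a_1,\dots,a_n\in\CC$, and put
$\nu_i=\mu-\ep_{a_1}-\dots-\ep_{a_i}$. If $c_{a_i}(\nu_{i-1})\notin N_{a_i}$ for
$i=1,\dots,n$, then $\growth M\ge n$.
\end{lemma}

\begin{proof}
Let $K$ be an integer that is large in terms of $\mu$ and the $a_i$. Choose any
integers $k_i$ with $3^iK\le k_i<2\cdot3^iK$. Then
$k_i\ge k_1+\dots+k_{i-1}+3K$. We show by induction on $i$ that
\[
\mu_i=\nu_i+\ep_{a_1-k_1}+\dots+\ep_{a_i-k_i}
\]
is a weight. We have $\mu_0=\mu$ and $\mu_i=\mu_{i-1}+\beta$, where
$\beta=\beta_{a_i,k_i}$. The functional $\mu_{i-1}-\beta$ is not a weight, since
its degree would be at most $\deg\mu-3K<0$. If $\mu_i$ were not a weight either,
$\mu_{i-1}$ alone would be a $\beta$-string, and Lemma~\ref{lem:string} would
give
\[
c_{a_i}(\mu_{i-1})-c_{a_i-k_i}(\mu_{i-1})\in N_{a_i}.
\]
But $K$ is large, so by \eqref{eq:eps} the first term is congruent to
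$c_{a_i}(\nu_{i-1})$ modulo $N_{a_i}$, and the second term is zero. This
contradicts the hypothesis.

There are at least $K^n$ choices of $(k_1,\dots,k_n)$, and they give different
weights $\mu_n$. Indeed, the points $s$ with $\re s<0$ and
$c_s(\mu_n-\nu_n)\neq0$, listed by decreasing real part, are
$a_1-k_1,\dots,a_n-k_n$. All these weights have degree at most
$j=\deg\mu+3^{n+1}K$. Hence $\dim M_{[j]}\ge K^n$, and we let $K\to\infty$.
\end{proof}

For $i\ge1$ put $e_i=\ep_{\rho-i}$ and $e'_i=e_i\circ\theta=-\ep_{i-\rho}$. In
the orthosymplectic cases $e'_i=e_i$, and there \emph{we omit the $e_i'$ and set
$\kappa=0$ in everything that follows}. With this convention the $e_i$ and
$e'_i$ are linearly independent, by polynomial interpolation.

\begin{theorem}\label{th:weights}
Suppose that $M$ has finite growth.
\begin{enumerate}
\item[\rm(a)] Every weight of $M$ is a finite sum
$\mu=\sum_i\lambda_ie_i+\sum_i\kappa_ie'_i$ with $\lambda_i,\kappa_i\in\ZZ_+$.
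\item[\rm(b)] For the highest weight $\mu=\Delta$, the sequences $\lambda$ and
$\kappa$ are non-increasing.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Write $c_a=c_a(\mu)$. By \eqref{eq:eps}, subtracting $\ep_a$ lowers $c_a$ by
$1$ or $0$, and adds $0$ or $1$ to each other coordinate. Lemma~\ref{lem:count},
applied to the sequences $a,a,\dots,a$, therefore shows that every $c_a$ is a
constant and that
\begin{equation}\label{eq:pos}
c_a\in\ZZ_+\quad\text{for } a\notin\rho+\ZZ_+ .
\end{equation}
Applied to sequences of distinct points, it shows that only finitely many of the
numbers \eqref{eq:pos} are non-zero.

The $p_s=c_s-c_{s-1}$ in \eqref{eq:quasi} are now constants, and their sum is
zero, as we see by putting $z=0$. The sum of the $p_s$ over a coset $a+\ZZ$
equals $c_{a+n}$ for large $n$. It vanishes for every coset other than
$\rho+\ZZ$, and hence for that coset as well. So only finitely many $c_a$ are
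non-zero, and \eqref{eq:coord} yields
\[
\hat\mu(z)=\sum_ac_ae^{az}.
\]

The weight $\mu\circ\theta$ of $M^\theta$ has generating series $-\hat\mu(-z)$.
Applying \eqref{eq:pos} to it, we get $-c_{-a}\in\ZZ_+$ for
$a\notin\rho+\ZZ_+$. Together with \eqref{eq:pos}, this gives $c_a=0$ for
$a\notin\rho+\ZZ$, and it shows that $\lambda_i=c_{\rho-i}$ and $-c_{i-\rho}$
lie in $\ZZ_+$ for $i\ge1$. In the linear cases put $\kappa_i=-c_{i-\rho}$. In
the orthosymplectic cases $\hat\mu$ is odd, so $-c_{i-\rho}=\lambda_i$. In every
case $\mu$ and $\sum\lambda_ie_i+\sum\kappa_ie'_i$ have the same coordinates,
except possibly for $c_0$ when $\rho=0$. But when $\rho=0$ all generating series
vanish at $z=0$, so these coordinates agree too.

(b) Let $a=\rho-i$ and $\beta=\beta_{a,1}=e_{i+1}-e_i$. The functional
$\Delta-\beta$ is not a weight, as it would have degree $-1$. By (a),
$\Delta+n\beta$ is not a weight for $n>\lambda_i$. So $\Delta$ is the first term
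of a $\beta$-string. Since $N_a=0$, Lemma~\ref{lem:string} gives
\[
\sum_{n=0}^N(\dim M_{\Delta+n\beta})\,(\lambda_i-\lambda_{i+1}-2n)=0,
\]
whence $\lambda_i\ge\lambda_{i+1}$. The same argument for $M^\theta$ gives
$\kappa_i\ge\kappa_{i+1}$.
\end{proof}

\section{Irreducible finite growth modules over $gc_1$, $gc_{1,x}$, $oc_1$ and
$spc_1$}\label{sec:3}

The $\fg$-module $V=\CC[t,t^{-1}]/\CC[t]$ has the basis $v_i=t^{-i}$, $i\geq1$,
and $v_i$ has weight $e_i$. Put $V'=V^\theta$. The pairing $\Res fg$ (for
$\rho=1/2$) or $\Res f'g$ (for $\rho=0$) identifies $V'$ with the graded dual of
$\CC[t]$ or of $\CC[t]/\CC$, respectively.

Let $g\ell_{+\infty}$ be the span of the matrix units $E_{ij}$, $i,j\ge1$,
acting on $V$. We use the following classical facts about the Schur module
$S^\lambda(V)\subset V^{\otimes|\lambda|}$ of a partition $\lambda$ (see
\cite[Lectures 6 and 15]{FH}). It is stable under the action of all
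endomorphisms of $V$ by derivations. It is the irreducible
$g\ell_{+\infty}$-module with highest weight $\lambda$. Every sum of $|\lambda|$
distinct weights of $V$ occurs in it.

For partitions $\lambda$ and $\kappa$ (with $\kappa=0$ in the orthosymplectic
cases) we define the $\fg$-module
\[
L(\lambda,\kappa)=S^\lambda(V)\otimes S^\kappa(V').
\]
In the notation of \cite{BKL} this is $L^+(\lambda^+)\otimes L^-(\lambda^-)$,
where $\lambda^+=\lambda$ and $\lambda^-=(\dots,-\kappa_2,-\kappa_1)$. Note also
that all four algebras contain the $\theta$-fixed elements
\[
\ell_n=t^n(y+n\rho),\quad n\ge-1,\qquad\text{with }\ell_{-1}=T,\ \ \ell_0=y .
\]

\begin{lemma}\label{lem:irr}
$L(\lambda,\kappa)$ is an irreducible quasifinite highest weight $\fg$-module.
Its highest weight is $\sum\lambda_ie_i+\sum\kappa_ie'_i$, and its growth is
$|\lambda|+|\kappa|$.
\end{lemma}

\begin{proof}
The space $L(\lambda,\kappa)$ is irreducible under
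$g\ell_{+\infty}\oplus g\ell_{+\infty}$. Since the $e_i,e'_i$ are linearly
independent, its weight spaces for $\fg_0$ are the same as its weight spaces for
the diagonal matrices. A $\fg$-submodule $W$ is the sum of its weight subspaces.
On both $V$ and $V'$ we have
\[
T=-\sum_{i\ge1}i\,E_{i+1,i},\qquad
\ell_1=\sum_{i\ge1}(2\rho-i-1)\,E_{i,i+1}.
\]
All coefficients here are non-zero, and different terms, from either copy of
$g\ell_{+\infty}$, shift weights by different amounts. So $W$ is stable under
each $E_{i+1,i}$ and $E_{i,i+1}$ of each copy. These generate
$g\ell_{+\infty}\oplus g\ell_{+\infty}$ together with the diagonal matrices,
which proves irreducibility. The spaces $\fg_k$, $k<0$, act by strictly upper
triangular matrices, so the highest weight is as stated.

Put $m=|\lambda|$ and $n=|\kappa|$. The inclusion in
$V^{\otimes m}\otimes V'^{\otimes n}$ shows that the module is quasifinite, of
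growth at most $m+n$. The sums of $m$ distinct $e_i$ and $n$ distinct $e'_i$,
with all $i\le K$, are $\binom Km\binom Kn$ weights of degree at most $(m+n)K$.
So the growth equals $m+n$.
\end{proof}

\begin{theorem}\label{th:lie}
Let $\fg$ be $\D^-$, $\D^-_0$, $\D^-_\sigma$ or $\D^-_{0,\bar\sigma}$. An
irreducible quasifinite highest weight $\fg$-module has finite growth if and
only if it is isomorphic to some $L(\lambda,\kappa)$.
\end{theorem}

\begin{proof}
An irreducible highest weight module is determined by its highest weight. Apply
Theorem~\ref{th:weights} and Lemma~\ref{lem:irr}.
\end{proof}

We turn to conformal modules, using the standard dictionary (see \cite{K},
\cite{BKL2}). The annihilation algebra of $R$ is identified with $\fg$ by
\[
\sum_{n\geq0}a_{(n)}\lambda^n/n!=e^{\lambda t}\,a(-\lambda,-T),
\qquad a=a(\p,x)\in R .
\]
The extended annihilation algebra is $\fg\oplus\CC(\p+T)$, with $\p+T$ central.
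A conformal $R$-module is the same as a module over this Lie algebra in which,
for each $a\in R$ and each vector $v$, one has $a_{(n)}v=0$ for $n\gg0$. This
condition holds in $L(\lambda,\kappa)$ for reasons of degree. Letting $\p$ act
as $-T-\alpha$, where $\alpha\in\CC$, we obtain a conformal module
$L(\lambda,\kappa)_\alpha$, the $\alpha$-twist of \cite{BKL}.

Growth is attached to a filtration, and in \cite{BKL} this is the principal
filtration of a highest weight module. We allow more general ones. A conformal
module $M$ is said to have \emph{finite growth} if it is the union of
finite-dimensional subspaces $M_{[0]}\subset M_{[1]}\subset\cdots$ such that
\[
\fg_kM_{[j]}\subset M_{[j+\max(k,0)]}\qquad(k\in\ZZ,\ j\geq0)
\]
and the upper limit in \eqref{eq:growth} is finite. (Some compatibility with the
action is indispensable, because every space of countable dimension has a
filtration of growth at most one.)

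\begin{theorem}\label{th:main}
Let $R$ be $gc_1$, $gc_{1,x}$, $oc_1$ or $spc_1$. The irreducible conformal
$R$-modules of finite growth are, up to isomorphism and without repetition, the
modules $L(\lambda,\kappa)_\alpha$. Here $\alpha\in\CC$, and $\lambda,\kappa$
are partitions, with $\kappa=0$ for $oc_1$ and $spc_1$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:irr} these modules are irreducible and of finite growth. They
are distinguished by the highest weight and the value of $\p+T$.

Conversely, let $M$ be irreducible of finite growth. Its dimension is at most
countable, so by Schur's lemma $\p+T$ acts as a scalar $-\alpha$, and $M$ is
irreducible over $\fg$. Choose $r$ with $M_{[r]}\neq0$, and take an eigenvalue
of $y$ on $M_{[r]}$ with the largest real part. Its eigenspace in $M_{[r]}$ is
killed by all $\fg_k$ with $k<0$ and is stable under the abelian algebra
$\fg_0$. So it contains a highest weight vector. The resulting principal
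gradation satisfies $M_j\subset M_{[r+j]}$. Thus $M$ is a quasifinite highest
weight $\fg$-module of finite growth, and Theorem~\ref{th:lie} applies.
\end{proof}

The description of finite modules in \cite{BKL}, which for $gc_1$ goes back to
Kac, Radul and Wakimoto (see \cite{K4}), also follows.

\begin{corollary*}
The non-trivial finite irreducible $R$-modules are $V_\alpha$ and $V'_\alpha$,
$\alpha\in\CC$. These two coincide for $oc_1$ and $spc_1$.
\end{corollary*}

\begin{proof}
These modules are free of rank one over $\CC[\p]$. Conversely, let $M$ be finite
and irreducible. As above, $M$ is irreducible over $\fg$, and it is finitely
generated over $\CC[T]$.

An argument of Cheng and Kac \cite{CK} produces an eigenvector of $y$. The
$-\ell_m$ are the modes of $x+\rho\p\in R$, so there is a least $n\ge0$ for
which $U=\{u\in M\mid \ell_mu=0\text{ for all }m\ge n\}$ is non-zero. If $n=0$,
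then $yU=0$. If $n>0$, then $U$ is $y$-stable and $\ell_{n-1}$ is injective on
$U$. Since $[T,\ell_m]=(m+1)\ell_{m-1}$, applying $\ell_{n-1+r}$ to a relation
$\sum_{i\le r}T^iu_i=0$, $u_i\in U$, gives $u_r=0$. So $\CC[T]\otimes U$ embeds
in $M$, and $\dim U<\infty$. In both cases $y$ has an eigenvector.

Hence $M$ is graded by the eigenvalues of $y$. Being finitely generated over
$\CC[T]$, it is bounded below and has growth at most one. By
Theorem~\ref{th:main} and Lemma~\ref{lem:irr},
$M\simeq L(\lambda,\kappa)_\alpha$ with $|\lambda|+|\kappa|\le1$.
\end{proof}

\end{document}
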